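# Exactly Which Concurrent Libraries Are Logically Atomic in Iris

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Gregersen and Tassarotti proved that a linearizable library has a logically atomic Iris specification once it is wrapped in prophecy code. We replace this sufficient condition by an exact characterization, valid for every HeapLang library, instrumented or not. For prophecy-free code and deterministic specifications, logical atomicity turns out to be equivalent to *strong* linearizability. The characterization also extends their theorem to initializers that fork, and to set- and interval-linearizability.

## 1. Known results and new results

A library $L=(\mathsf{init},\mathsf{op})$ is a pair of HeapLang functions. The strongest results we know relating Iris's logical atomicity to linearizability are these.

- Birkedal et al. [2] proved that a logically atomic library is linearizable.
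- Zhang, Gregersen and Tassarotti [1] proved that if $L$ is linearizable for a sequential specification and its initializer does not fork, then $W(L)$ is logically atomic. The wrapper $W$ adds a prophecy variable and resolves it at every call and return. They leave variants of linearizability as future work.

A complete logic for set- and interval-linearizability is due to Hatti et al. (see the account in [1]). It is a separate rely-guarantee logic and does not produce Iris specifications.

The two implications above are not converses, because the first concerns $L$ and the second $W(L)$. They leave open whether a given linearizable library is itself logically atomic. We settle this question.

Section 2 gives the definitions. Briefly, a *specification* $\mu$ lets each operation make a bounded number of atomic updates to an abstract state. A *sequential* specification makes exactly one, and then "$\mu$-atomic" means the usual logically atomic triple. The relation $c_0\preceq_n a_0$ says that the specification simulates the library for $n$ steps, when each prophecy variable guesses its future at creation.

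**Theorem 1 (characterization).** *For every library $L$ and specification $\mu$,*
$$L\text{ is }\mu\text{-atomic}\iff L\text{ is safe and }c_0\preceq_n a_0\text{ for all }n\in\mathbb N .$$
*If $\mu$ is finitely branching, then $c_0\preceq_n a_0$ holds for all $n$ if and only if a forward simulation exists.*

**Theorem 2 (unmodified code).** *Let $L$ be prophecy-free. Let $\mu$ be sequential and deterministic, or more generally transparent (§5). Then $L$ is $\mu$-atomic if and only if it is safe and strongly linearizable.*

**Theorem 3 (wrapped code).** *For every $L$, whose initializer may fork, and every $\mu$, the library $L$ is $\mu$-linearizable if and only if $W(L)$ is $\mu$-atomic. This covers set- and interval-linearizability, with two nested atomic updates per operation.*

The main theorem of [1] is one direction of the sequential, non-forking case of Theorem 3. Theorem 2 identifies exactly when the wrapper is unnecessary. It also strengthens the conclusion of [2] to strong linearizability for prophecy-free code. Section 7 proves matching negative results. In particular, Iris cannot prove the Herlihy–Wing queue logically atomic without prophecies.

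**Methods.** Keeping an entire configuration in an invariant is an idea of Hostert et al. [3]. The wrapper, and the use of stored atomic updates for completeness, come from [1]. The link between strong linearizability [7] and forward simulation is due to Attiya and Enea [8]. We add two arguments. One plays an adversary's winning strategy against an arbitrary Iris proof. The other combines unrelated finite-depth simulations into a single Iris proof.

We use standard Iris with later credits and a classical metatheory, and we unfold the definition of the weakest precondition. Unlike those of [1], our proofs are not mechanized.

## 2. Definitions

### 2.1 The language

A HeapLang state $\sigma=(h,X)$ consists of a finite heap and a finite set of prophecy identifiers. Freed cells remain in $h$ as tombstones. A step
$$(e,\sigma)\xrightarrow{\kappa}(e',\sigma',\vec e)$$
forks the threads $\vec e$ and emits a list $\kappa$ of observations $(p,w)$. We write $\kappa|_p$ for the list of those $w$ paired with $p$.

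The command $\mathsf{newproph}$ adds a fresh identifier to $X$ and returns it. The command $\mathsf{resolve}\ p\ \mathsf{to}\ v$ emits $(p,((),v))$. A resolution may also be attached to another atomic step [5].

Resolving an identifier outside $X$ is stuck. For versions of HeapLang that omit this check, restrict the theorems to libraries that never do so.

**Lemma 1 (locality).** *Let $\sigma_f$ be disjoint from $\sigma$ in both components.*

*(a) If $(e,\sigma)\xrightarrow{\kappa}(e',\sigma',\vec e)$ and $\sigma'$ is disjoint from $\sigma_f$, then $(e,\sigma\uplus\sigma_f)\xrightarrow{\kappa}(e',\sigma'\uplus\sigma_f,\vec e)$.*

*(b) If $e$ is reducible in $\sigma$, then it is reducible in $\sigma\uplus\sigma_f$. Every step from there arises as in (a) and resolves only identifiers of $\sigma$.*

*Proof.* Inspect the redex of $e$. Pure steps and forks ignore the state. An operation on an existing cell depends on and changes only that cell, which belongs to $\sigma$. Allocation and $\mathsf{newproph}$ require only freshness: fresh names always exist, and names fresh for $\sigma\uplus\sigma_f$ are fresh for $\sigma$. A resolution names an identifier of $\sigma$, and its attached step is handled by induction. ∎

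A *guessing state* is $g=(h,\Pi)$, where $\Pi$ maps finitely many identifiers to finite lists of predicted resolutions. Its erasure is $|g|=(h,\operatorname{dom}\Pi)$. There is a *guessing step* $(e,g)\to(e',g',\vec e)$ if, for some $\kappa$,
$$(e,|g|)\xrightarrow{\kappa}(e',|g'|,\vec e)\quad\text{and}\quad \Pi(p)=\kappa|_p\cdot\Pi'(p)\ \text{ for all }p\in\operatorname{dom}\Pi .$$
Thus a new identifier receives an arbitrary list, and later resolutions must follow that list. This is the reading of prophecies due to Abadi and Lamport [9].

Every guessing execution erases to an ordinary one. Conversely, every finite ordinary execution lifts to a guessing one: give each identifier its remaining resolutions in that execution.

### 2.2 The transition system of a library

Fix a predicate $\mathit{vr}$ of valid requests and a countably infinite set of tags. A *configuration* is $c=(T,g)$, where $T$ is a finite map from thread names to expressions or the mark $\checkmark$. A thread name is $\mathsf{main}$, a tag, or a natural number. The initial configuration $c_0$ has $T=\{\mathsf{main}\mapsto\mathsf{init}()\}$ and the empty state. There are three kinds of transition.

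- $\varepsilon$ (silent): one thread takes a guessing step. Forked threads receive the next unused numbers.
- $\mathsf{Call}(\tau,x)$: if $T(\mathsf{main})$ is a value $o$, the tag $\tau$ is not in $\operatorname{dom}T$, and $\mathit{vr}(x)$ holds, add $\tau\mapsto\mathsf{op}(o,x)$.
- $\mathsf{Ret}(\tau,y)$: if $\tau$ is a tag and $T(\tau)$ is the value $y$, replace it by $\checkmark$.

An *execution* is a finite path from $c_0$, and its *trace* is its list of non-silent labels. A configuration is *stuck* if some expression in $T$ is neither a value nor reducible in $|g|$. The library is *safe* if no stuck configuration is reachable. By §2.1, guessing affects neither traces nor safety.

### 2.3 Specifications

Besides $\mathit{vr}$, a specification $\mu$ consists of:

- a set $S$ of abstract states, with an initial state $s_0$;
- a set $Q$ of operation states, each with a rank in $\mathbb N$;
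- a state $\mathsf{start}(x)\in Q$ for each request $x$, and distinct final states $\mathsf{done}(y)\in Q$ for the values $y$;
- a relation $(s,q)\rightsquigarrow(s',q')$ in which $q$ is not final and $q'$ has smaller rank than $q$.

It is *finitely branching* if each $(s,q)$ has finitely many successors.

A *sequential* specification, as in [1], is given by a relation $\mathit{rr}$. It has states $\mathsf{start}(x)$ of rank 1 and $\mathsf{done}(y)$ of rank 0, with
$$(s,\mathsf{start}(x))\rightsquigarrow(s',\mathsf{done}(y))\iff \mathit{rr}(s,x,s',y).$$

The automaton $A_\mu$ has states $a=(s,P)$, where $P$ is a finite map from tags to $Q$. It starts in $a_0=(s_0,\varnothing)$ and has these transitions.

- $\varepsilon$: if $(s,P(\tau))\rightsquigarrow(s',q')$, move to $(s',P[\tau\mapsto q'])$.
- $\mathsf{Call}(\tau,x)$: if $\tau\notin\operatorname{dom}P$ and $\mathit{vr}(x)$, add $\tau\mapsto\mathsf{start}(x)$.
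- $\mathsf{Ret}(\tau,y)$: if $P(\tau)=\mathsf{done}(y)$, delete $\tau$.

The library is *$\mu$-linearizable* if it is safe and all its traces are traces of $A_\mu$. For sequential $\mu$, the silent steps of $A_\mu$ are linearization points. If moreover $\mathsf{init}$ does not fork, this is the definition in [1].

Write $a\overset{\lambda}{\Longrightarrow}a'$ for a $\lambda$-transition preceded and followed by any number of silent ones. For $\lambda=\varepsilon$ it means zero or more silent transitions. Let $c\preceq_0a$ always hold, and define
$$c\preceq_{n+1}a\iff\text{for every }c\xrightarrow{\lambda}c'\text{ there is }a\overset{\lambda}{\Longrightarrow}a'\text{ with }c'\preceq_na'.$$
By induction, ${\preceq_{n+1}}\subseteq{\preceq_n}$. A *forward simulation* is a relation containing $(c_0,a_0)$ such that, from any related pair, every $c\xrightarrow{\lambda}c'$ is matched by some $a\overset{\lambda}{\Longrightarrow}a'$ with $(c',a')$ related.

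### 2.4 What we use from Iris

We use the standard definitions and rules of [4, 5, 6]. Write $\Rrightarrow_{E_1,E_2}P$ for the fancy update modality and $\Rrightarrow_E$ for $\Rrightarrow_{E,E}$. Write $\text{£}n$ for $n$ later credits. Credits split additively, and $\text{£}1*\triangleright P\vdash{\Rrightarrow_E}P$.

**Weakest preconditions.** For a value, $\mathsf{wp}\,v\,\{\Phi\}$ is $\Rrightarrow_\top\Phi(v)$. For a non-value, $\mathsf{wp}\,e\,\{\Phi\}$ is equivalent to
$$
\begin{aligned}
&\forall\sigma,m,\kappa,\bar\kappa.\ \mathsf{SI}(\sigma,m,\kappa\bar\kappa)\mathbin{-\!\!*}{\Rrightarrow_{\top,\emptyset}}\Big(\ulcorner e\text{ is reducible in }\sigma\urcorner\ *\\
&\quad\forall e',\sigma',\vec e.\ \ulcorner(e,\sigma)\xrightarrow{\kappa}(e',\sigma',\vec e)\urcorner\mathbin{-\!\!*}\text{£}(m+1)\mathbin{-\!\!*}({\Rrightarrow_\emptyset}\triangleright{\Rrightarrow_\emptyset})^{m+1}\\
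&\quad{\Rrightarrow_{\emptyset,\top}}\big(\mathsf{SI}(\sigma',m+1,\bar\kappa)*\mathsf{wp}\,e'\,\{\Phi\}*\mathop{\circledast}_{f\in\vec e}\mathsf{wp}\,f\,\{\mathsf{True}\}\big)\Big).
\end{aligned}\tag{W}
$$
HeapLang's state interpretation is
$$\mathsf{SI}((h,X),m,\kappa)=\mathsf{Heap}(h)*\mathsf{Steps}(m)*\exists R.\ \mathsf{Proph}(R)*\ulcorner\operatorname{dom}R\subseteq X\wedge\forall p\in\operatorname{dom}R.\ R(p)=\kappa|_p\urcorner .$$
Here $\mathsf{Heap}$ and $\mathsf{Proph}$ are the authoritative maps behind $\ell\mapsto v$ and $\mathsf{proph}(p,\vec w)$. The owner of the counter $\mathsf{Steps}$ can always increase it.

**Soundness.** For no $K$ is $\text{£}K\vdash{\Rrightarrow_\top}\mathsf{False}$ provable uniformly in the ghost names that implement invariants and credits [6].

**Atomic updates.** Fix disjoint namespaces $N$ and $N'$, and put $E=\top\setminus N$. An atomic update with precondition $\alpha(s)$, postcondition $\beta(s,z)$ and continuation $\Psi(z)$ is the greatest fixed point $\mathsf{AU}(\alpha,\beta,\Psi)$ of
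$$F(R)={\Rrightarrow_{E,\emptyset}}\exists s.\ \alpha(s)*\big((\alpha(s)\mathbin{-\!\!*}{\Rrightarrow_{\emptyset,E}}R)\wedge(\forall z.\ \beta(s,z)\mathbin{-\!\!*}{\Rrightarrow_{\emptyset,E}}\Psi(z))\big).$$
The two conjuncts are called *abort* and *commit*. We use $\mathsf{AU}\vdash F(\mathsf{AU})$, and coinduction: $R\vdash F(R)$ implies $R\vdash\mathsf{AU}$.

**Ghost state.** We use three standard constructions.

- Exclusive pairs $\bullet_\delta v$ and $\circ_\delta v$. They agree on $v$ and can be updated together.
- Ghost maps $\mathsf{Map}_\delta(M)$, with exclusive entries $k\hookrightarrow_\delta v$. An entry can be frozen to a persistent $k\hookrightarrow^\square_\delta v$.
- Persistent saved predicates, with $\mathsf{saved}(d,\Phi)*\mathsf{saved}(d,\Psi)\vdash\triangleright(\Phi(y)\equiv\Psi(y))$.

The first two are timeless.

### 2.5 Atomic specifications

Given a predicate $\mathsf{St}(\gamma,s)$, define $U_\gamma(q,\Phi)$ by recursion on rank. Put $U_\gamma(\mathsf{done}(y),\Phi)=\Phi(y)$. For non-final $q$, let $U_\gamma(q,\Phi)$ be the atomic update with
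$$\alpha(s)=\mathsf{St}(\gamma,s),\qquad \beta(s,q')=\exists s'.\ \mathsf{St}(\gamma,s')*\ulcorner(s,q)\rightsquigarrow(s',q')\urcorner,\qquad\Psi(q')=U_\gamma(q',\Phi),$$
where $q'$ ranges over states of smaller rank.

The library is **$\mu$-atomic** if there are a persistent predicate $\mathsf{Is}$ and a timeless, exclusive predicate $\mathsf{St}$ for which Iris proves
$$\vdash\mathsf{wp}\ \mathsf{init}()\ \{o.\ \exists\gamma.\ \mathsf{Is}(\gamma,o)*\mathsf{St}(\gamma,s_0)\},\tag{I}$$
$$\ulcorner\mathit{vr}(x)\urcorner*\mathsf{Is}(\gamma,o)*U_\gamma(\mathsf{start}(x),\Phi)\vdash\mathsf{wp}\ \mathsf{op}(o,x)\ \{\Phi\}.\tag{O}$$
As usual, the proofs are uniform in the global ghost names and allow clients to add their own kinds of ghost state. For sequential $\mu$, (O) is the definition of the logically atomic triple used in [1]:
$$\langle s.\ \mathsf{St}(\gamma,s)\rangle\ \ \mathsf{op}(o,x)\ \ \langle y.\ \exists s'.\ \mathsf{St}(\gamma,s')*\ulcorner\mathit{rr}(s,x,s',y)\urcorner\rangle .$$

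## 3. Theorem 1: sufficiency

Assume that $L$ is safe and that $c_0\preceq_na_0$ for all $n$. There are two obstacles. The simulations for different $n$ need not be compatible. Also, we may not change the code, so calls and returns have no program steps of their own.

### 3.1 The physical state

For $g=(h,\Pi)$, define the timeless assertion
$$\mathsf{Own}(g)=\mathop{\circledast}_{\ell\in\operatorname{dom}h}\ell\mapsto h(\ell)\ *\mathop{\circledast}_{p\in\operatorname{dom}\Pi}\mathsf{proph}(p,\Pi(p)).$$
It includes ownership of tombstones.

**Lemma 2.** *Suppose $e$ is reducible in $|g|$ and we own $\mathsf{SI}(\sigma,m,\kappa\bar\kappa)*\mathsf{Own}(g)$. Then $e$ is reducible in $\sigma$. For every step $(e,\sigma)\xrightarrow{\kappa}(e',\sigma',\vec e)$, these resources can be updated to*
$$\mathsf{SI}(\sigma',m+1,\bar\kappa)*\mathsf{Own}(g')$$
*for some guessing step $(e,g)\to(e',g',\vec e)$.*

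*Proof.* Agreement with the authoritative maps gives $\sigma=|g|\uplus\sigma_f$ for some $\sigma_f$. It also gives $\Pi(p)=\kappa|_p\cdot\bar\kappa|_p$ for $p\in\operatorname{dom}\Pi$.

By Lemma 1(b), $e$ is reducible in $\sigma$, and the given step comes from a step $(e,|g|)\xrightarrow{\kappa}(e',(h',X'),\vec e)$. Put $\Pi'(p)=\bar\kappa|_p$ for $p\in X'$, and $g'=(h',\Pi')$. This gives a guessing step.

Every changed cell is owned, so we can update it. Likewise update $R(p)$ to $\Pi'(p)$ for $p\in\operatorname{dom}\Pi$. New cells and identifiers are fresh for $\sigma$, so we can allocate their entries. The other entries of $R$ stay correct, because $\kappa$ mentions only identifiers in $\operatorname{dom}\Pi$. Finally, increase the counter. ∎

### 3.2 The abstract state

Let $\gamma=(\gamma_1,\gamma_2,\gamma_3)$, and define
$$
\begin{aligned}
\mathsf{St}(\gamma,s)&=\circ_{\gamma_1}s,\\
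\mathsf{Ticket}(\tau,\Phi)&=\exists d.\ \tau\hookrightarrow_{\gamma_2}d*\mathsf{saved}(d,\Phi),\\
\mathsf{Abs}(s,P)&=\bullet_{\gamma_1}s*\exists D.\ \ulcorner\operatorname{dom}D=\operatorname{dom}P\urcorner*\mathsf{Map}_{\gamma_2}(D)\\
&\qquad*\mathop{\circledast}_{\tau\in\operatorname{dom}P}\exists\Psi.\ \mathsf{saved}(D(\tau),\Psi)*U_\gamma(P(\tau),\Psi).
\end{aligned}
$$

**Lemma 3.** *Let $a\overset{\lambda}{\Longrightarrow}a'$.*

*(a) If $\lambda=\varepsilon$, then $\mathsf{Abs}(a)\vdash{\Rrightarrow_E}\mathsf{Abs}(a')$.*

*(b) If $\lambda=\mathsf{Call}(\tau,x)$, then $\mathsf{Abs}(a)*U_\gamma(\mathsf{start}(x),\Phi)\vdash{\Rrightarrow_E}\big(\mathsf{Abs}(a')*\mathsf{Ticket}(\tau,\Phi)\big)$.*

*(c) If $\lambda=\mathsf{Ret}(\tau,y)$, then $\mathsf{Abs}(a)*\mathsf{Ticket}(\tau,\Phi)*\text{£}1\vdash{\Rrightarrow_E}\big(\mathsf{Abs}(a')*\Phi(y)\big)$.*

*Proof.* For (a), it suffices to treat one step $(s,P(\tau))\rightsquigarrow(s',q')$. Open the atomic update stored for $\tau$. The fragment it supplies agrees with $\bullet_{\gamma_1}s$. Update both to $s'$ and commit with $q'$. Store the resulting $U_\gamma(q',\Psi)$.

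By (a), only the visible transition remains in (b) and (c).

For (b), save $\Phi$ under a fresh name $d$, insert $\tau\mapsto d$ into $D$, and store the given update.

For (c), the ticket identifies $D(\tau)$. Delete that entry and take out $U_\gamma(\mathsf{done}(y),\Psi)=\Psi(y)$. Agreement gives $\triangleright(\Phi(y)\equiv\Psi(y))$. Spend the credit to remove the later, and rewrite. ∎

### 3.3 The invariant

Define
$$
\begin{aligned}
I_\gamma=\exists T,g,a,k.\ &\ulcorner(T,g)\text{ is reachable and }(T,g)\preceq_{3k}a\urcorner\\
&*\ \mathsf{Map}_{\gamma_3}(T)*\mathsf{Own}(g)*\mathsf{Abs}(a)*\triangleright^k\mathsf{False},\\
\mathsf{Is}(\gamma,o)=\ &\mathsf{inv}_N(I_\gamma)*\mathsf{main}\hookrightarrow^\square_{\gamma_3}o .
\end{aligned}
$$
The conjunct $\triangleright^k\mathsf{False}$ bounds the number of program steps the proof must still justify. Each program step will account for at most three transitions: a call, the step itself, and a return.

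Let $\mathsf{Thr}(e,\Phi)$ be the disjunction of the following assertions, with $\theta,\tau,o,x$ existentially quantified.

1. $\theta$ is not a tag, and $\theta\hookrightarrow_{\gamma_3}e*\big(\forall v.\ \theta\hookrightarrow_{\gamma_3}v\mathbin{-\!\!*}\Phi(v)\big)$.
2. $\tau$ is a tag, $e$ is not a value, and $\tau\hookrightarrow_{\gamma_3}e*\mathsf{Ticket}(\tau,\Phi)$.
3. $e=\mathsf{op}(o,x)$ with $\mathit{vr}(x)$, and $\mathsf{main}\hookrightarrow^\square_{\gamma_3}o*U_\gamma(\mathsf{start}(x),\Phi)$.

**Lemma 4.** $\ \mathsf{inv}_N(I_\gamma)\vdash\square\,\forall e,\Phi.\ \mathsf{Thr}(e,\Phi)\mathbin{-\!\!*}\mathsf{wp}\,e\,\{\Phi\}$.

*Proof.* Use Löb induction. If $e$ is a value, we are in case 1, which yields $\Phi(e)$. Otherwise unfold (W), assume $\mathsf{SI}(\sigma,m,\kappa\bar\kappa)$, and open the invariant. We obtain $c=(T,g)$, $a$, $k$, the timeless conjuncts, and
$$\triangleright\big(\mathsf{Abs}(a)*\triangleright^k\mathsf{False}\big).\tag{1}$$

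*Before the step.* In cases 1 and 2, put $c_1=c$. In case 3, the frozen entry shows that $T(\mathsf{main})=o$. Choose a tag $\tau\notin\operatorname{dom}T$, let $c_1$ be the successor of $c$ under $\mathsf{Call}(\tau,x)$, and insert the new thread into the ghost map.

In all cases $c_1$ is reachable, and we own the entry of a thread $\theta$ of $c_1$ whose expression is $e$. Safety makes $e$ reducible in $|g|$, and hence in $\sigma$ by Lemma 2. Shrink the mask from $E$ to $\emptyset$ and supply this fact.

*The step.* We receive a step to $(e',\sigma',\vec e)$ and at least one credit. The goal contains at least one later. Introducing it removes the later from (1) and from the induction hypothesis. Introduce the remaining step modalities and restore the mask $E$.

If $k=0$, we hold $\mathsf{False}$ and are done. Assume $k\ge1$.

Lemma 2 supplies the new state interpretation and a transition $c_1\xrightarrow{\varepsilon}c_2$. Update the entry of $\theta$ and allocate entries for the threads $\vec e$. If $\theta$ is a tag and $e'$ is a value $y$, let $c_3$ be the successor of $c_2$ under $\mathsf{Ret}(\theta,y)$, and set the entry of $\theta$ to $\checkmark$. Otherwise put $c_3=c_2$.

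*After the step.* The path from $c$ to $c_3$ has at most three transitions. Since $c\preceq_{3k}a$, it is matched by a path from $a$ to some $a'$ with $c_3\preceq_{3(k-1)}a'$.

Apply Lemma 3 along this path. A call consumes the atomic update of case 3 and produces a ticket. A return consumes the ticket and one credit, and produces $\Phi(y)$. We end with $\mathsf{Abs}(a')$.

Close the invariant with $c_3$, $a'$ and $k-1$. Closing requires only $\triangleright I_\gamma$. Its last conjunct is therefore $\triangleright\triangleright^{k-1}\mathsf{False}$, which we hold.

If the operation returned, $\Phi(y)$ proves $\mathsf{wp}\,e'\,\{\Phi\}$. Otherwise we hold case 1 or 2 of $\mathsf{Thr}(e',\Phi)$ and apply the induction hypothesis. Each forked thread satisfies case 1 with postcondition $\mathsf{True}$, so the hypothesis applies to it too. ∎

Case 3 of Lemma 4 is (O).

For (I), recall that Iris proves $\exists k.\ \triangleright^k\mathsf{False}$, a feature of finite step-indexing discussed in [10]. It follows by Löb induction, because $\triangleright\exists k.\ \triangleright^k\mathsf{False}$ entails $\exists k.\ \triangleright^{k+1}\mathsf{False}$.

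Take such a $k$. By assumption $c_0\preceq_{3k}a_0$. Allocate the ghost state and the invariant for $c_0,a_0,k$ *before* running $\mathsf{init}$. We keep $\mathsf{St}(\gamma,s_0)$ and $\mathsf{main}\hookrightarrow_{\gamma_3}\mathsf{init}()$. Case 1 of Lemma 4 gives
$$\mathsf{wp}\ \mathsf{init}()\ \{o.\ \mathsf{main}\hookrightarrow_{\gamma_3}o\}.$$
Freezing this entry in the postcondition proves (I). ∎

## 4. Theorem 1: necessity

Assume (I) and (O) for arbitrary predicates $\mathsf{Is}$ and $\mathsf{St}$ as in §2.5.

Say that $\mathsf{Bad}_0(c,a)$ holds if $c$ is stuck. Say that $\mathsf{Bad}_{n+1}(c,a)$ holds if $c$ is stuck, or if there is a transition $c\xrightarrow{\lambda}c'$ such that $\mathsf{Bad}_n(c',a')$ holds for *every* $a\overset{\lambda}{\Longrightarrow}a'$.

By induction on $n$, each of the following implies $\mathsf{Bad}_n(c,a)$:

- $c\not\preceq_na$;
- $c$ reaches a stuck configuration in $n$ transitions.

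It therefore suffices to refute $\mathsf{Bad}_n(c_0,a_0)$ for every $n$. We do this by playing the bad transitions against the proofs of (I) and (O).

### 4.1 A client that records every commit

For ghost names $\delta,\eta$, define the timeless assertion
$$C_\gamma=\exists a,s,P.\ \ulcorner a\overset{\varepsilon}{\Longrightarrow}(s,P)\urcorner*\bullet_\delta a*\mathsf{St}(\gamma,s)*\mathsf{Map}_\eta(P).$$
Here $(s,P)$ is the current abstract state and $a$ is the last snapshot of it. Put $\Phi_\tau(y)=\tau\hookrightarrow_\eta\mathsf{done}(y)$.

**Lemma 5.** $\ \mathsf{inv}_{N'}(C_\gamma)*\tau\hookrightarrow_\eta q\vdash U_\gamma(q,\Phi_\tau)$.

*Proof.* Use induction on the rank of $q$. For final $q$ the claim is immediate. Otherwise apply coinduction, with the left side as $R$. Open $C_\gamma$, which is allowed because $N'\subseteq E$. Shrink the mask to $\emptyset$ and hand out $\mathsf{St}(\gamma,s)$.

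On abort, close the invariant unchanged.

On commit, we receive $\mathsf{St}(\gamma,s')$ with $(s,q)\rightsquigarrow(s',q')$. Our entry shows that $P(\tau)=q$, so $(s,P)\xrightarrow{\varepsilon}(s',P[\tau\mapsto q'])$. Update the entry, close the invariant with the same snapshot, and apply the induction hypothesis to $q'$. ∎

Let $\Phi_i=\mathsf{True}$ for numbered threads. For the main thread use the persistent postcondition
$$\Phi_{\mathsf{main}}(o)=\exists\gamma.\ \mathsf{Is}(\gamma,o)*\mathsf{inv}_{N'}(C_\gamma).$$

For $g=(h,\Pi)$, let $\hat g$ be an observation list with $\hat g|_p=\Pi(p)$ for all $p\in\operatorname{dom}\Pi$. One is obtained by concatenating the predictions. For $c=(T,g)$ put
$$\mathsf{Run}(c,a,m)=\mathsf{SI}(|g|,m,\hat g)*\circ_\delta a*\mathop{\circledast}_{\theta:\ T(\theta)\ne\checkmark}\mathsf{wp}\ T(\theta)\ \{\Phi_\theta\}.$$

### 4.2 Playing the adversary

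**Lemma 6.** *Suppose $c=(T,g)$ is reachable, every tag of $a$ lies in $\operatorname{dom}T$, and $\mathsf{Bad}_n(c,a)$ holds. Then for every $m$,*
$$\mathsf{Run}(c,a,m)*\text{£}\big(2n(n+m)\big)\vdash{\Rrightarrow_\top}\mathsf{False}.$$

*Proof.* Use induction on $n$.

Suppose $c$ is stuck. Apply (W) to a stuck thread, with $\kappa$ empty and $\bar\kappa=\hat g$. It asserts that the thread is reducible, so we obtain $\Rrightarrow_{\top,\emptyset}\mathsf{False}$. This entails $\Rrightarrow_\top\mathsf{False}$.

Otherwise $n\ge1$, and some transition $c\xrightarrow{\lambda}c'$ witnesses $\mathsf{Bad}_n(c,a)$. We update the resources to $\mathsf{Run}(c',a',m')$ for some $a\overset{\lambda}{\Longrightarrow}a'$ and some $m'\le m+1$, spending at most $2(m+1)$ credits. The induction hypothesis then applies, because
$$2(m+1)+2(n-1)(n+m)\le2n(n+m).$$

*Case $\lambda=\varepsilon$.* A thread takes a guessing step from $g$ to $g'$, with observations $\kappa$. The lists $\hat g$ and $\kappa\hat g'$ have the same restriction to every identifier of $g$. By the definition of $\mathsf{SI}$, we therefore own $\mathsf{SI}(|g|,m,\kappa\hat g')$.

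Apply (W) to this thread and step. Pay $m+1$ credits to (W), and another $m+1$ to remove its laters. We obtain $\mathsf{Run}(c',a,m+1)$, so take $a'=a$.

*Case $\lambda=\mathsf{Call}(\tau,x)$.* The main thread is a value $o$. Its weakest precondition yields $\Phi_{\mathsf{main}}(o)$. This is persistent, so we can both restore that weakest precondition and keep $\mathsf{Is}(\gamma,o)*\mathsf{inv}_{N'}(C_\gamma)$.

Open $C_\gamma$. Its snapshot agrees with $a$, so its current state satisfies $a\overset{\varepsilon}{\Longrightarrow}(s,P)$. Silent steps preserve the set of tags, so $\tau\notin\operatorname{dom}P$.

Put $a'=(s,P[\tau\mapsto\mathsf{start}(x)])$. Insert the new entry, update the snapshot to $a'$, and close the invariant. Lemma 5 and (O) give $\mathsf{wp}\ \mathsf{op}(o,x)\ \{\Phi_\tau\}$. We now own $\mathsf{Run}(c',a',m)$.

*Case $\lambda=\mathsf{Ret}(\tau,y)$.* The weakest precondition of thread $\tau$ yields $\tau\hookrightarrow_\eta\mathsf{done}(y)$. A call has occurred, so the main thread is a value, and we obtain and open $C_\gamma$ as before. Its current state satisfies $a\overset{\varepsilon}{\Longrightarrow}(s,P)$ and $P(\tau)=\mathsf{done}(y)$.

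Put $a'=(s,P\setminus\tau)$. Delete the entry, update the snapshot to $a'$, and close the invariant. We now own $\mathsf{Run}(c',a',m)$. ∎

Now suppose $\mathsf{Bad}_n(c_0,a_0)$. Allocate the state interpretation of the empty state, together with $\bullet_\delta a_0*\circ_\delta a_0*\mathsf{Map}_\eta(\varnothing)$. Frame $\bullet_\delta a_0*\mathsf{Map}_\eta(\varnothing)$ around (I), and allocate $C_\gamma$ in its postcondition. This gives $\mathsf{wp}\ \mathsf{init}()\ \{\Phi_{\mathsf{main}}\}$, and hence $\mathsf{Run}(c_0,a_0,0)$.

Lemma 6 now proves $\text{£}(2n^2)\vdash{\Rrightarrow_\top}\mathsf{False}$, contradicting the soundness of Iris. This proves necessity.

### 4.3 Finite branching

Every forward simulation is contained in every $\preceq_n$. For the converse we use the Hennessy–Milner argument [11].

Let $\mu$ be finitely branching. A state $a$ has finitely many tags, and each silent step decreases the sum of their ranks. So for each $\lambda$ there are only finitely many $a'$ with $a\overset{\lambda}{\Longrightarrow}a'$.

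Suppose $c\preceq_na$ for all $n$, and $c\xrightarrow{\lambda}c'$. One of these finitely many $a'$ satisfies $c'\preceq_na'$ for infinitely many $n$, and hence for all $n$. Thus $\bigcap_n{\preceq_n}$ is a forward simulation whenever it contains $(c_0,a_0)$. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

A library is *prophecy-free* if no execution performs $\mathsf{newproph}$. Its guessing semantics is then its ordinary semantics.

A sequential specification is *transparent* if it is finitely branching and $\mathit{rr}(s,x,s',y)$ determines $s'$ from $s,x,y$. All deterministic specifications are transparent, and so is the nondeterministic bag of [1].

A *linearization* of an execution is a list of triples $(\tau,x,y)$, for distinct operations called in it, such that:

- it contains every returned operation, with its actual result;
- it respects the order between operations that do not overlap;
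- it is permitted by $\mathit{rr}$, starting from $s_0$.

The library is *strongly linearizable* [7] if each execution $\alpha$ can be assigned a linearization $f(\alpha)$ so that $f(\alpha)$ is a prefix of $f(\alpha')$ whenever $\alpha$ is a prefix of $\alpha'$.

By Theorem 1, it remains to show that such an $f$ exists exactly when a forward simulation exists. This is the equivalence of [8], which we verify in our setting.

Given a simulation, choose matching runs of $A_\mu$ by recursion on executions, always extending the run already chosen. Let $f(\alpha)$ list the silent steps of the run for $\alpha$. It is a linearization, and $f$ preserves prefixes.

Given $f$, define $a(\alpha)=(s,P)$ as follows. The state $s$ is the one reached after $f(\alpha)$, which is unique by transparency. The map $P$ sends each pending operation to $\mathsf{done}(y)$ if it occurs in $f(\alpha)$ with result $y$, and otherwise to $\mathsf{start}(x)$, where $x$ is its request.

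Let $\alpha'$ extend $\alpha$ by one transition $\lambda$, and write $f(\alpha')=f(\alpha)\,w$. Each operation in $w$ has been called in $\alpha'$. It has not returned in $\alpha$, because it is absent from $f(\alpha)$. So from $a(\alpha)$ we can perform $\lambda$ if it is a call, then the silent steps listed in $w$, and then $\lambda$ if it is a return. This reaches $a(\alpha')$.

Relating the last configuration of each $\alpha$ to $a(\alpha)$ therefore gives a forward simulation. ∎

## 6. Proof of Theorem 3

Take tags to be prophecy identifiers. The wrapper of [1], with ghost tags generated by $\mathsf{newproph}$, is:

```
init'()      = let o = init() in let p = newproph in (o, p)

op'((o,p),x) = let t = newproph in
               resolve p to inl(t,x);
               let y = op(o,x) in
               resolve p to inr(t,y);
               y
```

### 6.1 If $L$ is $\mu$-linearizable, then $W(L)$ is $\mu$-atomic

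**Projection and safety.** From an execution $\alpha$ of $W(L)$, form $\bar\alpha$ as follows. Keep the steps inside $\mathsf{init}()$ and $\mathsf{op}(o,x)$, and the steps of forked threads. Replace the wrapper's two resolutions by $\mathsf{Call}(t,x)$ and $\mathsf{Ret}(t,y)$. Discard everything else.

By induction on $\alpha$, the sequence $\bar\alpha$ is an execution of $L$ whose state is that of $\alpha$ without the wrapper's identifiers. Indeed, the tags $t$ are distinct. An inner expression that is not a value is reducible in the smaller state, because $L$ is safe. By Lemma 1(b) it is also reducible in the larger state, and all its steps there are steps of $L$ that do not resolve $p$.

The wrapper's own instructions cannot get stuck. Hence $W(L)$ is safe.

**Choosing an abstract run.** Before $p$ is created there are no visible events, and we let $A_\mu$ stay in $a_0$. When $p$ is created, it receives a finite guess $G$.

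Encode $\mathsf{Call}(t,x)$ as $((),\mathsf{inl}(t,x))$ and $\mathsf{Ret}(t,y)$ as $((),\mathsf{inr}(t,y))$. Let $u=u_1\cdots u_r$ be the longest trace of $L$ whose encoding is a prefix of $G$. It exists because the empty trace qualifies. By linearizability, we can fix a run
$$B_1\,u_1\,B_2\,u_2\cdots B_r\,u_r$$
of $A_\mu$, where each $B_i$ is a block of silent steps. Let $(s_i,P_i)$ be its state after $u_i$, with $(s_0,P_0)=a_0$.

In every continuation $\alpha$, the resolutions of $p$ follow $G$. So the trace of $\bar\alpha$ is a trace of $L$ whose encoding is a prefix of $G$. It is therefore a prefix of $u$.

**The simulation.** Match the calls and returns of $W(L)$ by the same events. Match the $i$-th resolution of $p$ by $B_i$, renaming each $t$ to the tag of the thread that created it. Match every other step by doing nothing.

We claim that after $i$ resolutions the abstract state is $(s_i,P)$, where a pending operation with request $x$ and ghost tag $t$ is in state

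- $\mathsf{start}(x)$ before its first resolution;
- $P_i(t)$ between its two resolutions;
- $\mathsf{done}(y)$ after its second resolution, where $y$ is its result.

Calls preserve this description. The block $B_{i+1}$ moves only tags in $\operatorname{dom}P_i$. These belong exactly to the operations between their two resolutions, so the block can be replayed. If $u_{i+1}=\mathsf{Call}(t,x)$, then $P_{i+1}(t)=\mathsf{start}(x)$, which is that operation's current state. If $u_{i+1}=\mathsf{Ret}(t,y)$, then the block leaves that operation in $\mathsf{done}(y)$.

So the description is preserved, and every return of $W(L)$ is enabled in $A_\mu$. Relating the endpoints of matched executions gives a forward simulation. By Theorem 1, $W(L)$ is $\mu$-atomic.

### 6.2 The converse

If $W(L)$ is $\mu$-atomic, Theorem 1 shows that it is safe and that all its traces are traces of $A_\mu$.

Take an ordinary execution of $L$. Choose wrapper identifiers that occur in none of its expressions or states. Insert the wrapper's steps at the start, when $\mathsf{init}$ finishes, after each call, and before each return. By Lemma 1(a), this is an execution of $W(L)$ with the same trace. A stuck inner expression stays stuck in its evaluation context, since only unrelated identifiers were added. Hence $L$ is $\mu$-linearizable.

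### 6.3 Set- and interval-linearizability

A trace is *well formed* if each tag is called at most once and returns at most once, after its call. Let $H$ be a nonempty, prefix-closed set of well-formed traces that is closed under permuting tags. In the style of [14], call a well-formed trace $w$ *$H$-linearizable* if some $u\in H$ satisfies:

1. every call of $u$ occurs in $w$, and every return of $w$ occurs in $u$;
2. if a return precedes a call in $w$, and that call occurs in $u$, then the return precedes it in $u$.

Let $H$ consist of the prefixes of the legal set-sequential histories [12], or of the legal interval-sequential histories [13]. This gives set- and interval-linearizability respectively. As the definition shows, an operation pending in $w$ may be omitted, completed or left pending in $u$.

Define $\mu_H$ with $S=H$, the empty trace as $s_0$, and the following transitions, allowed whenever the extended trace lies in $H$:
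$$
\begin{aligned}
(u,\mathsf{start}(x))&\rightsquigarrow(u\cdot\mathsf{Call}(t,x),\ \mathsf{open}(t)),\\
(u,\mathsf{open}(t))&\rightsquigarrow(u\cdot\mathsf{Ret}(t,y),\ \mathsf{done}(y)).
\end{aligned}
$$
The ranks of $\mathsf{start}$, $\mathsf{open}$ and $\mathsf{done}$ are 2, 1 and 0. Thus (O) uses two nested atomic updates.

**Lemma 7.** *A well-formed trace $w$ with valid requests is $H$-linearizable if and only if it is a trace of $A_{\mu_H}$.*

*Proof.* Given a run with trace $w$, let $u\in H$ be its final abstract state. Distinct operations choose distinct tags $t$, so we can permute tags in $u$ to give each operation its own. Condition 1 is immediate. Condition 2 holds because each operation's updates lie between its call and its return.

Conversely, given $u$, merge $w$ and $u$ from left to right. Never emit a call of $u$ before its copy in $w$, or a return of $w$ before its copy in $u$.

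If one list is exhausted, condition 1 shows that the other is never blocked. Suppose both heads are blocked. Then the head of $w$ is a return and the head of $u$ is a call, and each has its copy later in the other list. This contradicts condition 2.

So the merge completes. Reading the events of $u$ as silent steps gives a run of $A_{\mu_H}$ with trace $w$. ∎

Consequently, $W(L)$ is $\mu_H$-atomic exactly when $L$ is safe and all its traces are $H$-linearizable. Theorem 3 is proved. ∎

## 7. Sharpness

### 7.1 The Herlihy–Wing queue needs prophecies

The queue [15] uses a counter and an initially empty array, here of capacity at least two.

```
enq(v): i = FAA(back, 1); A[i] := v
deq():  loop { n = !back;
               for i = 0 .. n-1 { v = Xchg(A[i], empty);
                                  if v != empty then return v } }
```

Jung et al. [5] verified this algorithm in Iris using prophecies. Its lack of a forward simulation to an atomic queue is well known (see, for example, [16]). Theorem 1 turns that fact into an unprovability result, whatever invariants, ghost state or helping a proof might use.

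**Proposition 8.** *The unmodified Herlihy–Wing queue is not logically atomic for the FIFO specification. The same holds if it is wrapped by $W$ with the second resolution deleted.*

*Proof.* By Theorem 1 it suffices to rule out a forward simulation. Let $\mathsf{enq}(1)$ and $\mathsf{enq}(2)$ reserve slots 0 and 1. Let a dequeue $D$ read $n=2$ and find slot 0 empty. Then let both enqueues write and return. A matching abstract run has now ordered the two enqueues.

If it put 1 first, let $D$ continue and return 2. Since $D$ is the only dequeue, this cannot be matched.

If it put 2 first, keep $D$ suspended and run two new dequeues, one after the other. They return 1 and then 2, which cannot be matched either.

For the wrapped version, let the guess for $p$ list all five calls. Both continuations are consistent with this guess, so the same argument applies. ∎

### 7.2 A stronger logic cannot remove the wrapper

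Let $L_0$ be the library whose initializer returns $()$ and whose operation is the pure constant function $0$.

Let $\nu$ be the sequential specification with requests $0,1$, states $\bot,0,1$, and initial state $\bot$. In state $\bot$ or $x$, request $x$ returns 0 and may move to either 0 or 1. In state $1-x$, it returns 1 and leaves the state unchanged.

**Proposition 9.** *$L_0$ is safe and strongly linearizable for $\nu$. However:*

*(a) Its atomic specification is unprovable in every sound extension of Iris that retains the structural and pure-step rules, and in which atomic triples imply ordinary triples.*

*(b) $W(L_0)$ with the first resolution deleted is not $\nu$-atomic.*

*Proof.* Safety is clear. Linearize operations in order of return, which preserves prefixes. Any such list is legal: choose each new state to equal the next request.

(a) Consider the program
$$\mathsf{let}\ o=\mathsf{init}()\ \mathsf{in}\ \mathsf{op}(o,0);\ \big(\mathsf{op}(o,0)+\mathsf{op}(o,1)\big).$$
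Using the specification for the first call gives $\mathsf{St}(\gamma,s)$ for some $s\in\{0,1\}$. Split on $s$. Use the specification for the summand with request $1-s$, obtaining 1. Evaluate the other summand by pure steps, obtaining 0. This proves that the program returns 1, whereas it returns 0.

(b) Let the guess predict two returns with result 0. After one complete operation, a matching abstract run is in some state $s\in\{0,1\}$. Now call with request $1-s$. The call returns 0, consistently with the guess, and this cannot be matched. Apply Theorem 1. ∎

Propositions 8 and 9 show that neither resolution can be deleted from $W$ in Theorem 3. Proposition 9 also shows that Theorem 2 fails if "transparent" is weakened to "finitely branching".

### 7.3 Finite-depth simulation is the right condition

**Proposition 10.** *There is a sequential specification for which $L_0$ is logically atomic but has no forward simulation.*

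*Proof.* Use one request and the states $\mathbb N\cup\{\bot\}$, starting in $\bot$. From $\bot$, the operation returns 0 and moves to any natural number. From $j+1$, it returns 0 and moves to $j$. From 0, it returns 1 and stays in 0.

Linearizing at returns, and choosing $n$ at the first one, shows $c_0\preceq_na_0$. So $L_0$ is logically atomic by Theorem 1. A forward simulation must have chosen some $j$ when the first operation returns. It then fails on $j+1$ further operations. ∎

Thus finite branching cannot be dropped from the last sentence of Theorem 1.
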